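\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\cA}{{\mathcal{A}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cP}{{\mathcal{P}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\tnull}{\theta_{\mathrm{null}}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{cor}[lma]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmr}[lma]{Remark}
\newtheorem{ntt}[lma]{Notation}
\newtheorem{exm}[lma]{Example}
\newtheorem{dsc}[lma]{}

\begin{document}

\title[Components of a top intersection in the Poincar\'e bundle]
{The components of a top intersection in the Poincar\'e bundle, and
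Andreotti--Mayer divisors for all polarizations and levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grushevsky and Lehavi found the class and the top self-intersection of
the universal theta and $m$-theta divisors on the Poincar\'e bundle over
a test curve. We decompose the cycle behind this number into
irreducible components, with their multiplicities and degrees, for
Poincar\'e bundles of any torus rank and polarizations of any type. We
then do the same over the moduli space, extending the theorem of
Mumford and Debarre on the Andreotti--Mayer divisor to every type and
level. In particular, on a general abelian variety of type
$(d_1,\dots,d_g)$ with $d_g\ge3$, the singular theta divisors form an
irreducible hypersurface of degree $(g+1)!\,d_1\cdots d_g$.
\end{abstract}

\maketitle

\section{Introduction}

The boundary coefficient of a geometrically defined divisor on the
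moduli space $\cA_g$ of principally polarized abelian varieties can
often be read off from the Poincar\'e bundle. This was shown by
Grushevsky and Lehavi \cite{GL}. Their main theorems give the class of
the universal theta divisor $\cD$, and of an $m$-theta divisor, on the
compactified Poincar\'e bundle over $B\times C$, where $\dim B=g-1$ and
$C\subset B$ is a test curve of degree $n$. The resulting top
intersection number is $\cD^{g+1}=n(g+1)!/6$, and $m^{g+1}$ times this
in level $m$. It is the degree on $C$ of the ramification divisor $R$,
which parametrizes singular theta divisors.

The computation of classes has since been carried much further. See
\cite{EGH}, \cite{GZ} and \cite{BFIM} for intersection theory in small
torus rank, and \cite{BBHJ} for the class of the theta divisor in every
rank. A class, however, does not tell us which components a cycle has,
or how often each is counted. For principal polarizations this is
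known: Mumford \cite{Mu} wrote the Andreotti--Mayer divisor as
$\tnull+2N_0'$, and Debarre \cite{De} proved that $N_0'$ is irreducible
for $g\ge4$. In a very ample linear system, and in $|2\Theta|$, the
answer comes from projective duality; Yoshikawa \cite{Yo} studied the
resulting modular forms for $|m\Theta|$. We know of no such result for
arbitrary types, where the linear system can have a large base locus,
or for the divisor that a general $m$-theta divisor defines on a level
cover of $\cA_g$.

We determine the decomposition in all these cases. On the Poincar\'e
bundle of any torus rank it is given by Theorem \ref{Tpoincare} and
Corollary \ref{Cpairs}. Over the moduli space of type $(d_1,\dots,d_g)$,
with $g\ge3$ and $d=d_1\cdots d_g\ge2$, our main result is that
\[
 R=N\quad\text{if }d_g\ge3,\qquad\qquad
 R=\sum_p\theta_p+2N\quad\text{if }d_g=2 .
\]
Here $N$ is reduced and irreducible, and so are the
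$2^{g-1}(2^g+d)$ theta-null divisors $\theta_p$. This holds on the
universal linear system in every level, and, if $d\ge3$, on the linear
system of a general abelian variety (Theorem \ref{Tmain}). It also
holds on the level covers themselves, for a general universal theta
divisor (Theorem \ref{Tlevel}). Thus for $m\ge3$ the number
$m^{g+1}n(g+1)!/6$ of \cite{GL} is the degree of a prime divisor. For
$g=2$ and $d_1=1$ the locus of products appears as well.

Like Debarre, we argue by induction, using Mumford's description of the
rank one boundary. Two observations drive the induction. A single
divisor with one node controls all pairs of points with parallel
tangent hyperplanes. Also, the different parts of the boundary of the
singular scheme meet at points where this scheme is locally irreducible.

All varieties are complex, and a node is an ordinary double point.

\section{Top intersections on the Poincar\'e bundle of any rank}

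\subsection*{The theta divisor and its top intersections}

\begin{ntt}
Let $B$ be an abelian variety of dimension $h$, and let $L$ be an ample
line bundle with $h^0(L)=d_B$. Let $f_0,\dots,f_r$ be nonzero sections
of $L$, with divisors $D_i$. On $B\times B^{r+1}$, with coordinates
$(z,b_0,\dots,b_r)$, let $L_i$ be the pullback of $L$ under $z+b_i$, and
put $\mu_i=c_1(L_i)$. The \emph{Poincar\'e bundle of rank $r$} and its
theta divisor are
\[
 \cP_r=\operatorname{Proj}\operatorname{Sym}(L_0\oplus\dots\oplus L_r),
 \qquad \cD=\Big\{\sum_i x_if_i(z+b_i)=0\Big\}.
\]
The fibers of $\cP_r\to B^{r+1}$ are compactified semiabelian varieties
of dimension $g=h+r$. Let $\xi_i$ be the class of $\{x_i=0\}$. For a
test curve $C\to B^{r+1}$ put $n_{ij}=\deg_C(b_i-b_j)^*L$.
\end{ntt}

\begin{prp}\label{Ptop}
We have $\cD=\xi_i+\mu_i$ for every $i$, and $\xi_0\cdots\xi_r=0$. If
$\sum t_i=1$, then over $C$
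\[
 \Big(\sum_i t_i\mu_i\Big)^{h+1}=(h+1)!\,d_B\sum_{i<j}t_it_jn_{ij},
 \qquad
 \cD^{g+1}=\frac{(g+1)!}{(r+2)!}\,d_B\sum_{i<j}n_{ij},
\]
the first product being taken on $B\times C$.
\end{prp}
\begin{proof}
The first two relations hold on any split projective bundle. Completing
the square gives, in real cohomology,
\[
 \sum_i t_i\mu_i=\Big(z+\sum_i t_ib_i\Big)^*L+\sum_{i<j}t_it_j(b_i-b_j)^*L .
\]
The first summand has zero $(h+1)$-st power and degree $h!\,d_B$ on $B$,
and the second comes from $C$. This gives the first number. The class
$\cD^{g+1}$ pushes forward to the complete symmetric polynomial of
degree $h+1$ in the $\mu_i$. This polynomial is
$\frac{(g+1)!}{(h+1)!}\int(\sum t_i\mu_i)^{h+1}dt$, integrated over the
standard simplex, and $\int t_it_j\,dt=1/(r+2)!$ for $i\ne j$.
\end{proof}

\begin{rmr}
Take $r=d_B=1$ and $b_1=-b_0=b/2$. In the notation of \cite{GL} we then
have $\mu_1=\mu+\alpha/2+\eta/4$, and we recover their class of $\cD$
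and their number $n(g+1)!/6$. The extension to higher rank is routine.
Our subject is the cycle that represents this number.
\end{rmr}

\subsection*{The ramification divisor}

\begin{dfn}
Let $\pi$ be a family of abelian or compactified semiabelian varieties
of dimension $g$ over a smooth base, with a relatively ample divisor
$\cD=\{F=0\}$. The \emph{singular scheme} $S$ is cut out by $F$ and its
derivatives along the $g$ invariant vector fields. It is the zero scheme
of a section of the bundle $J$ of logarithmic $1$-jets, an extension of
$\cO(\cD)$ by $\Omega_\pi(\log)(\cD)$. If $S$ does not dominate the base,
the \emph{ramification divisor} $R$ is the pushforward of the localized
top Chern class of $J$ \cite[\S14.1]{Fu}.

As $J$ is ample on the fibers, the support of $R$ is all of $\pi(S)$, by
the positivity theorem of Fulton and Lazarsfeld \cite[Theorem 12.1]{Fu}
applied over arcs. On $\cP_r$ the bundle $\Omega_\pi(\log)$ has trivial
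Chern classes, so $R\cdot C=\cD^{g+1}$.
\end{dfn}

The Gauss map $\gamma:D\to\BP^{h-1}$ of a smooth ample divisor $D\subset B$
is finite and flat, because $\gamma^*\cO(1)=\cO_D(D)$ is ample. The loci
in the next theorem are the tangential degeneracy loci considered, for
principal polarizations, in \cite{CG}.

\begin{thm}\label{Tpoincare}
Let $h\ge2$, and let all $D_i$ be smooth. The ramification divisor of
$\cP_r$ is $R=\sum\Delta_I$, summed over $I\subset\{0,\dots,r\}$ with
$2\le|I|\le h+1$. Along $\Delta_I$ the translates $D_i-b_i$, $i\in I$,
fail to be transversal, and
\[
 \Delta_I\cdot C=(h-1)!\,d_B\binom{h+2}{|I|+1}\sum_{i<j\in I}n_{ij}.
\]
If $|I|\ge3$, then $\Delta_I$ is a prime divisor multiplied by the
number of translations that preserve all $D_i$, $i\in I$.
\end{thm}
\begin{proof}
Put $z_i=z+b_i$. The equations of $S$ are $x_if_i(z_i)=0$ for all $i$,
and $\sum x_idf_i(z_i)=0$. Let $T_I\subset S$ be the part where
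$x_i\ne0$ exactly for $i\in I$, and put $k=|I|$. On $T_I$ the points $z$
and $b_j$, $j\notin I$, are free. The remaining data form the preimage,
under the Gauss maps, of the smooth variety of $k$-tuples of nonzero
covectors with sum zero, up to scale. Hence $T_I$ has the expected
dimension, and $S$ is generically reduced along it. So $R$ is the sum of
the pushforwards $\Delta_I$ of the cycles $\ol{T_I}$. For $k=1$ the set
$T_I$ is empty. For $k>h+1$ the $x_i$ are not determined by the $z_i$,
so $\Delta_I=0$.

Apply Proposition \ref{Ptop} to every subset of $I$ and invert. The
coefficient of $d_Bn_{ij}$ in $\Delta_I\cdot C$ is
\[
 \sum_{a=2}^k(-1)^{k-a}\binom{k-2}{a-2}\frac{(h+a)!}{(a+1)!}
 =(h-1)!\binom{h+2}{k+1}.
\]

Let $3\le k\le h+1$. By flatness, every component of $T_I$ dominates the
product of the first $k-1$ of the divisors. Given general points on
these, the last point ranges over the preimage under the Gauss map of a
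general $\BP^{k-2}$. This is irreducible by Bertini's theorem, so $T_I$
is irreducible. Its image is a divisor, since the degree above is not
identically zero.

At a general point this divisor has conormal direction
$(x_idf_i(z_i))_{i\in I}$. So if $z$ and $z+v$ both lie over that point,
then $z_i$ and $z_i+v$ have the same Gauss image for each $i\in I$.
Locally on $T_I$, the point $v$ is therefore a function of $z_i$ alone,
for each $i$. Since $k\ge3$, any two of the $z_i$ vary independently.
Thus $v$ is constant, and it preserves every $D_i$, $i\in I$. Conversely
every such $v$ gives a preimage.
\end{proof}

The case $|I|=2$, which is the one met in \cite{GL}, is harder. We settle
it together with the corresponding question on the moduli space.

\section{Polarized abelian varieties and rank one degenerations}

\subsection*{Universal theta divisors of arbitrary type}

\begin{ntt}
Fix a type $(d_1,\dots,d_g)$, with $d_i\mid d_{i+1}$. Put
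$\Lambda=\bigoplus d_i\BZ$, $d=\prod d_i$ and $\ee(x)=e^{2\pi ix}$. For
$\tau$ in Siegel space and $c:\BZ^g/\Lambda\to\BC$ set
\[
 X_\tau=\BC^g/(\BZ^g+\tau\Lambda),\qquad
 f_c(\tau,z)=\sum_{\nu\in\BZ^g}c_\nu\,\ee(\nu^t\tau \nu/2+\nu^tz).
\]
The $f_c$ are the sections of a symmetric line bundle $L$ of the given
type. We write $\BP=\BP^{d-1}$ for the space of all $c$ up to scale. For
sufficiently divisible $\ell$, the abelian varieties and their divisors
form a family over $\cA\times\BP$, where $\cA=\cA_g(\ell)$. We fix any
such $\ell$; these spaces dominate all level covers of the moduli space
of the given type. Let $S$ and $R$ be the singular scheme and the
ramification divisor of this family.

A prime divisor in $\cA\times\BP$ is \emph{horizontal} if it dominates
$\cA$, and \emph{vertical} otherwise. For $g=2$, $d_1=1$ we let $\Pi$ be
the reduced vertical divisor of polarized products of elliptic curves.
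In all other cases we put $\Pi=0$.

The type is \emph{symmetric} if $d_g\le2$, that is, if all $f_c$ are even.
In this case a $2$-torsion point $p=(\tau\lambda+k)/2$, with
$\lambda\in\Lambda$ and $k\in\BZ^g$, is \emph{even} if $\lambda^tk$ is
even. There are $2^{g-1}(2^g+d)$ even points, and a member of $|L|$
through an even point is singular there. We put
$\theta_p=\{f_c(\tau,p)=0\}\subset\cA\times\BP$, and call the components
of $S$ that lie in these sections $z=p$ \emph{null components}.
\end{ntt}

\begin{lma}\label{Lbasic}
The following hold.
\begin{enumerate}
\item Near a node, $S$ maps isomorphically onto a hypersurface
$\{\eps=0\}$ with $d_\tau\eps\ne0$.
\item For each $c\ne0$ the divisor of $f_c$ is smooth for general $\tau$.
Hence every component of $R$ dominates $\BP$.
\item For general $c$ and every $\tau$, the only maps $z\mapsto\pm z+v$
preserving the divisor of $f_c$ are the identity and, for symmetric
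types, $z\mapsto-z$.
\item For a symmetric type, any $\theta_p$ is carried to any other by a
change of symplectic basis, a translation, and a constant linear change
of $c$.
\end{enumerate}
\end{lma}
\begin{proof}
In (1), $\eps$ is the critical value of $f_c$. By the heat equation its
$\tau$-derivatives are, up to constants, the entries of the Hessian.

For (2) we use the argument of \cite{AM}. Suppose $f_c$ has multiplicity
exactly $k\ge2$ along a local section $z(\tau)$. Differentiate its
derivatives of order $k-2$ along the section. The heat equation shows
that those of order $k$ vanish too, a contradiction.

A map as in (3) preserves $L$. So $v$ lies in the kernel $K(L)$ of the
polarization, that is $v=\tau\nu_0+k$ with $\nu_0\in\BZ^g$ and
$k\in\Lambda^*$. It acts on $c$ by a permutation of the form
$\nu\mapsto\pm\nu\pm\nu_0$ and the character $\ee(\pm\nu^tk)$. These
finitely many operators do not depend on $\tau$, and are scalar only in
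the cases listed.

For (4), the semicharacter of the translate of $L$ by $p$ is a quadratic
form on $H_1(X_\tau,\BZ/2)$. It vanishes on the radical, and its Arf
invariant is the parity of $p$. So for even $p$ it is standard in a
suitable symplectic basis. The theta transformation formula gives the rest.
\end{proof}

\begin{thm}\label{Tmain}
Let $d\ge2$. On $\cA\times\BP$ we have
\[
 R=N+d\,\Pi\quad\text{if }d_g\ge3,\qquad
 R=\sum_{p\ \mathrm{even}}\theta_p+2N+2\Pi\quad\text{if }d_g=2 .
\]
Here $N$ and the $\theta_p$ are distinct horizontal prime divisors,
except that $N=0$ for the types $(2)$ and $(1,2)$. Moreover:
\begin{enumerate}
\item The general member of $\theta_p$ has one singular point, a node.
The general member of $N$ has exactly one singular point if $d_g\ge3$,
and exactly two, $\pm z$, if $d_g=2$. These are nodes.
\item Exactly one component $S^\circ$ of $S$ maps onto $N$.
\item If $d\ge3$, the general fibers of $S^\circ$ and $N$ over $\cA$ are
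irreducible.
\end{enumerate}
\end{thm}

The proof is by induction on $g$ and takes the rest of this section.

\subsection*{Pairs of points with parallel tangent hyperplanes}

\begin{ntt}\label{Npairs}
Fix a type of dimension $h$ and degree $d_B$, and let $B$ be the
corresponding family over $\cA'=\cA_h(\ell)$. It receives an isogeny from
$\ti B=\BC^h/\ell(\BZ^h+\tau\BZ^h)$. Let $c_0,c_1$ be coefficient vectors,
with theta functions $f_0,f_1$ and divisors $D_0,D_1$. Over the locus
where both divisors are smooth, put
\[
 T=\{(\tau,z_0,z_1):z_i\in D_i,\ \gamma(z_0)=\gamma(z_1)\}.
\]
It is finite, flat and generically \'etale over the universal $D_0$. If
$c_0=c_1$ it contains the diagonal. If in addition the type is
symmetric, it also contains the antidiagonal $z_1=-z_0$. Let $T^\circ$ be
the union of the other components. We write $\ti T$ and $\ti T^\circ$ for
the pullbacks under $\ti B\to B$, along the map $b=z_1-z_0$. We use the
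same letters when the $c_i$ vary.
\end{ntt}

\begin{prp}\label{Ppairs}
Assume that $h\ge2$, $d_B\ge2$ and Theorem \ref{Tmain} holds for this
type, or that $h\ge3$ and $d_B=1$. Let $c_0=c_1$ be very general, or let
$d_B\ge2$ and $(c_0,c_1)$ be very general. Then $\ti T^\circ$ is irreducible.
\end{prp}
\begin{proof}
There is a point $\tau_0$ at which $D_0$ has a single singular point, a
node $w$, and $D_1$ is either equal to $D_0$ or smooth. For $d_B=1$ take
a general point of $\tnull$ (see \cite{SV}, \cite{De}). For $d_B\ge2$
take $(\tau_0,c_0)$ very general in $N$, or in some $\theta_p$ if the
type is symmetric; this is possible by Lemma \ref{Lbasic}(2). At
$\tau_0$ the divisor $D_1$ is irreducible. Indeed, for $h\ge3$ it is
connected and normal. For $h=2$ the Picard number is one, so two
components would have intersection number at least two. Let $U$ be the
smooth locus of $D_1$ at $\tau_0$.

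Near $\{(\tau_0,w)\}\times U$, the closure of $T$ lies in the scheme
\[
 f_0(z_0)=0,\qquad df_0(z_0)+x\,df_1(z_1)=0,\qquad f_1(z_1)=0,
\]
with $x$ near $0$. Differentiating these equations in $\tau$, $z_0$ and
$z_1$ respectively shows that this scheme is smooth there. Since $U$ is
connected, at most one component of $\ol T$ meets $\{(\tau_0,w)\}\times U$.

Let $T_1$ be a component that does not. It maps onto the universal
$D_0$, so its fiber over $(\tau_0,w)$ is nonempty. Hence $c_0=c_1$, and
this fiber is the single point $z_1=w$. Use $\zeta=df_0$ as a coordinate
near $w$. If $H$ is the Hessian, then
$f_0=\eps+\frac12\zeta^tH^{-1}\zeta+O(\zeta^3)$, and the fibers of the
Gauss map are cut out by the lines through $\zeta=0$. A line close to a
fixed non-isotropic one contains just two zeros of $f_0$ near the
origin. By properness, $T_1$ is thus either the diagonal or the graph of
an automorphism $\iota\ne\mathrm{id}$ of the general $D_0$, with
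$\gamma\circ\iota=\gamma$.

Such an $\iota$ is induced by an affine automorphism of $B$. For $h\ge3$
this holds because $B$ is the Albanese variety of $D_0$. For $h=2$, the
map $\iota^*$ multiplies all $1$-forms coming from $B$ by the same
function. This function is constant, since the forms have no common
zero, and the claim follows because $H_1(D_0,\BZ)\to H_1(B,\BZ)$ is onto.
For general $B$ we get $\iota(z)=\pm z+v$. By Lemma \ref{Lbasic}(3), the
type is symmetric and $T_1$ is the antidiagonal. Finally $T^\circ$ is
nonempty, as $\deg\gamma=h!\,d_B>2$. So $T^\circ$ is irreducible.

The cover $\ti T^\circ\to T^\circ$ is Galois, and its group is a quotient
of $H_1(B,\BZ)$. By the smoothness proved above, its monodromy group
contains the image of $H_1(U,\BZ)$. Let $k$ be the index of this image
in $H_1(B,\BZ)$. If $D_1$ is normal then $k=1$, because its preimage under
any isogeny is connected and normal. Otherwise $h=2$, and the
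normalization of $D_1$ has genus $d_B$. It lifts to an isogeny of degree
$k$, and the lifted curve has arithmetic genus $d_B/k+1$. Hence $k=1$
unless $d_B=k=2$. In that case we use all twelve divisors $\theta_p$. If
they gave the same subgroup of index two, it would be invariant under
the monodromy of $(1,2)$-polarized surfaces. But this monodromy contains
$SL_2(\BZ)\times SL_2(\BZ)$, which fixes no such subgroup. So the cover is
irreducible in all cases.
\end{proof}

\subsection*{The singular scheme near the boundary}

\begin{dsc}\label{Dboundary}
Put $h=g-1$ and $m=d_1$. Write
$\tau=\left(\begin{smallmatrix}\omega&b^t\\ b&\tau'\end{smallmatrix}\right)$
and $z=(z_1,z')$, and let $B$ be the abelian variety of type
$(d_2,\dots,d_g)$ given by $\tau'$. We add to $\cA$ the boundary divisor
$\partial=\{t=0\}$, where $t=\ee(\omega/\ell)$. It parametrizes
$\tau'\in\cA'$ and $b\in\ti B$. As in \cite{Mu}, the universal family
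extends to a proper family whose boundary fibers are cycles of $m$
copies of a $\BP^1$-bundle over $B$. For $u\in\BZ/m$ there is a chart
\[
 w=z'+ub,\qquad x=\ee\big((u+\tfrac12)\omega+z_1\big),\qquad xy=t^\ell .
\]
Let $f_u$ be the theta function on $B$ with coefficients $c_{(u,\cdot)}$,
and $D_u$ its divisor. Dividing $f_c$ by $\ee(u^2\omega/2+uz_1)$ gives
\begin{equation}\label{EF}
 F=f_u(w)+\sum_{j\ge1}(xy)^{j(j-1)/2}
 \big(x^jf_{u+j}(w+jb)+y^jf_{u-j}(w-jb)\big).
\end{equation}
So the components of the boundary are Poincar\'e bundles of rank one,
with theta divisors $f_u(w)+xf_{u+1}(w+b)=0$.

The singular scheme $\ol S$ of the extended family is given by
$F=d_wF=xF_x-yF_y=0$. It has two kinds of boundary points.
\emph{Vertex points} have $x=y=0$, with $w$ a singular point of $D_u$.
\emph{Edge points} have $y=0\ne x$, and are non-transversal intersection
points of $D_u$ and $D_{u+1}-b$. Where these two divisors are smooth,
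the edge points form the scheme $\ti T$, which is generically smooth of
the expected dimension. Hence $\ol S$ is smooth and transversal to the
boundary at a general point of each component of $\ti T$. The same
holds when $c$ is fixed and general.
\end{dsc}

Now let $m=1$, so that all $f_u$ equal $f_0$. Consider a vertex point at
which $w$ is a node of $D_0$, with Hessian $H$. Eliminating $w$ by
$d_wF=0$ turns \eqref{EF} into
\[
 G=\eps+A_+x+A_-y-\tfrac12\kappa x^2 \pmod{x^3,\,xy,\,y^2}.
\]
Here $\eps$ is the critical value of $f_0$, while $A_\pm=f_0(w\pm b)$ and
$\kappa=df_0(w+b)^tH^{-1}df_0(w+b)$ are evaluated at the critical point.
We call the vertex point a \emph{junction} if $A_+=0$, $A_-\ne0$ and
$\kappa\ne0$.

\begin{lma}\label{Llocal}
Put $s=t^{\ell/2}$.
\begin{enumerate}
\item If $A_+A_-\ne0$, then $\ol S$ has two branches at the vertex point.
For $s\ne0$ they consist of nodes, and their images are the distinct
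hypersurfaces $\eps\pm2s\sqrt{A_+A_-}+O(s^2)=0$.
\item At a junction, $\ol S$ is a hypersurface $t^\ell=ax^2$, where
$t,a,x$ are part of a coordinate system. In particular it is locally
irreducible. Its boundary consists of the vertex points $\{x=0\}$ and of
a branch $\{a=0\}$ of edge points, on which $\eps\not\equiv0$.
\end{enumerate}
\end{lma}
\begin{proof}
The equations are $G=0$, $xG_x=yG_y$ and $xy=s^2$. In (1) the functions
$G_x,G_y$ are units, so the last two equations read
$xG_x=yG_y=\pm s\sqrt{G_xG_y}$. For $s\ne0$ this gives two simple critical
points, with the stated values of $G$.

In (2) put $a=G_x/G_y$. At the junction $d_ba\ne0$, while $d_bG=0$ and
$d_{\tau'}G\ne0$. So $x,y,a,G$ are part of a coordinate system, and the
equations become $G=0$, $y=ax$ and $t^\ell=ax^2$. The last one is
irreducible by Eisenstein's criterion. On $\{a=0\}$ the equations give
$\eps=-\kappa x^2/2+O(x^3)$.
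\end{proof}

\subsection*{The components of the ramification divisor}

We need one global fact.

\begin{lma}\label{Lmeets}
If $g\ge3$, the closure of every prime divisor of $\cA$ meets $\partial$.
\end{lma}
\begin{proof}
For $g\ge3$, some multiple of any nonzero effective divisor on
$\cA_g(\ell)$ is the divisor of a modular form of positive weight
\cite{Fr}. The first nonzero Fourier--Jacobi coefficient of this form has
a zero. Indeed, if its index is positive it is a theta function of $b$.
Otherwise it is a modular form of positive weight in genus $g-1\ge2$,
and Koecher's principle applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
By Lemma \ref{Lbasic}(1), a component whose general member has only
nodes occurs in $R$ with multiplicity the number of nodes. So it is
enough to find the components and prove (1)--(3).

\emph{Step 1: the case $d_1\ge2$.} This includes $g=1$. The system $|L|$
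is free, so there are no vertical components. Let $X$ be general. If
$d_g\ge3$, then $L$ is very ample, by the theorems of Lefschetz and
Ohbuchi \cite[\S4.5]{BL}. The fiber of $S$ is then the conormal variety
of $X$. If $d_g=2$, then $|L|=|2\Theta|$ embeds the Kummer variety
\cite[\S4.8]{BL}. The fiber of $S$ then consists of the null components
and, for $g\ge2$, the closure of the conormal bundle over $X\smallsetminus X[2]$.

By biduality, the contact locus of a general tangent hyperplane is a
linear space. Neither $X$ nor, for $g\ge2$, its Kummer variety is covered
by lines. So the contact locus is one point, and the contact is
nondegenerate. In the Kummer case the sections vanishing at $p\in X[2]$
span $\mathfrak m_p^2/\mathfrak m_p^3$, so the general one has a node at $p$.
This proves the theorem for $d_1\ge2$.

From now on $d_1=1$ and $g\ge2$, and we assume the theorem for $B$, which
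has degree $d_B=d$. We write $R_B$, $N_B$, $S_B^\circ$, $\Pi_B$ for the
corresponding objects.

\emph{Step 2: the component $S^\circ$.} For the type $(1,2)$ the set
$\ti T^\circ$ is empty. Otherwise $\ti T^\circ$, with $c$ varying, is
irreducible. For $h\ge2$ this follows from Proposition \ref{Ppairs}. For
$h=1$ it is open in a $\BP^{d-3}$-bundle over the space of triples
$(\tau',z_0,b)$. By \ref{Dboundary}, exactly one component of $S$ contains
$\ti T^\circ$ in its closure. We call it $S^\circ$.

Suppose $N_B\ne0$. Let $\Sigma$ be the irreducible set of vertex points
with $(\tau',c,w)\in S_B^\circ$ and $b$ arbitrary. At a very general
point of $S_B^\circ$, the divisors $D_0-w$ and $w-D_0$ are different, by
Lemma \ref{Lbasic}(2),(3). They are numerically equivalent, and reduced
away from the origin. So $D_0-w$ has a reduced component that is not
contained in $w-D_0$. Any such component has dominant Gauss map, because
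$B$ is simple. A general $b$ on it is therefore a junction. From now on
we only use junctions over a dense open subset of $S_B^\circ$ on which
(1) holds.

At a general point of the edge branch through such a junction, $D_0$ is
smooth, since $\eps\ne0$. The branch is neither diagonal nor
antidiagonal, since at the junction $w$ is a singular point of $D_0$ and
$w+b$ is not. So it belongs to $\ti T^\circ$. By Lemma \ref{Llocal}(2),
$S^\circ$ contains $\Sigma$ in its closure, and no other component does.

\emph{Step 3: horizontal components.} Let $S_1$ be a component of $S$
whose image is a divisor $Y$. Suppose that $\ol Y$ meets the boundary,
and let $Z$ be a component of the intersection. It is a divisor in
$\partial\times\BP$. If $Z$ is the preimage of a component of $R_B$, then
at its general point $D_0$ is nodal and $b$ is general. By Kleiman's
transversality theorem there are no edge points over it. Otherwise $D_0$
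is smooth at the general point of $Z$, and there are no vertex points.
By properness and a count of dimensions, $\ol{S_1}$ contains one of the
following, dominating $Z$:
\begin{enumerate}
\item[(a)] $\Sigma$ or $\ti T^\circ$;
\item[(b)] the vertex points over a theta-null divisor $\theta_{p'}$ of $B$;
\item[(c)] a component of $\ti T$ over the antidiagonal;
\item[(d)] a component of $\ti T$ over the diagonal, or of the vertex
points over $\Pi_B$.
\end{enumerate}
In case (a) we have $S_1=S^\circ$. In case (b), two even sections $p$ with
$\lambda_1=0$ specialize to $p'$. Their null components are the two
branches of Lemma \ref{Llocal}(1), so $S_1$ is null. In case (c), choose
lifts with $2w+b=\tau'\lambda'+k'$. The functional equation of $f_0$ shows
that the edge point has
$x=\ee(\lambda'^t\tau'\lambda'/2-\lambda'^tw)$. It therefore lies on the
even section with $\lambda=(-1,\lambda')$ and $k=(-\lambda'^tk',k')$. As
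$\ol S$ is smooth at a general such point, $S_1$ is again null.

If $Y$ is horizontal, then $\ol Y$ surjects onto $\partial$, and we may
take $Z$ to dominate $\partial$. This excludes (d). So $S_1$ is null or
equal to $S^\circ$.

\emph{Step 4: vertical components.} For $g=2$, the general member of $|L|$
is smooth unless $X$ is a polarized product $E_1\times E_2$
\cite[\S10.1]{BL}. On a product it is the union of a fixed curve
$\{o\}\times E_2$ and $d$ curves $E_1\times\{v_i\}$, so it has $d$ nodes.
The fixed curve contains no even point when $d=2$. This accounts for $\Pi$.

If $\Pi_B\ne0$, then $g=3$. We claim that the branches of Lemma
\ref{Llocal}(1) over $\Pi_B$ are horizontal. There $\eps$ is a local
equation of $\Pi_B$ times a unit that does not depend on $b$. If a branch
were independent of $c$, then so would be the divisor of $A_+A_-$ as a
function of $b$. But for the node $(o,v_i)$ this divisor contains
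$E_1\times\{v_j-v_i\}$, which moves with $c$. This proves the claim.

Unless the type is $(1,2)$, there is a horizontal branch that is not
null. If $N_B\ne0$, take a branch at a general point of $\Sigma$. For the
type $(1,1,2)$, take one over $\Pi_B$. By Step 3 this branch belongs to
$S^\circ$. So the image $N$ of $S^\circ$ is a horizontal prime divisor.

Now let $g\ge3$, and suppose that $Y$ is vertical. By Lemma \ref{Lmeets},
Step 3 applies to it. In cases (a), (b) and (c) the divisor $Y$ is
horizontal; for (c) note that $Z$ dominates $\partial$, since $d\ge2$. The
diagonal maps to a set of codimension $h\ge2$, and the branches over
$\Pi_B$ are horizontal. So no such $Y$ exists. As the equation of
$\theta_p$ is linear in $c$, it also follows that $\theta_p$ is prime.

\emph{Step 5: the number of nodes.} Take a general point of the
theta-null divisor $\theta_0$ of $B$, of $N_B$, or, for the type
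$(1,1,2)$, of $\Pi_B$. Take $b$ general. The only points of $\ol S$ over
this point are the nodes of $D_0$. There is one of them, or a pair
exchanged by $z\mapsto-z$. The two branches at a node have different
images. So a general point of either image has exactly one node, or
exactly one pair. With Lemma \ref{Lbasic}(4) this proves (1). It shows
that $N$ and the $\theta_p$ are distinct, and (2) follows from Step 3.

\emph{Step 6: the general fiber.} Let $d\ge3$, so that $N_B\ne0$. We first
show that the junctions dominate $\partial$. If not, then for general
$\tau'$ the divisor $(D_0-w)-(w-D_0)$ is constant along the irreducible
fiber of $S_B^\circ$. Its class is the image of $2w$ under the
polarization, so $w$ is constant on this fiber. This is impossible,
because the fiber is invariant under translation by the nontrivial
kernel of the polarization.

Fix a general point of $\partial$, and restrict to the arc on which only
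$t$ varies. After replacing $t$ by a root, the components of the nearby
fibers of $S^\circ$ sweep out distinct irreducible varieties
$V_1,\dots,V_k$. Each maps onto a family of hypersurfaces in $\BP$. As in
Step 3, the closure $\ol{V_j}$ contains the fiber of $\Sigma$, which is
irreducible by induction, or a component of the fiber of $\ti T^\circ$.
The latter components are permuted transitively as the point of
$\partial$ varies. So each of them has a junction in its closure, and
every $\ol{V_j}$ contains a junction.

By generic smoothness, the locus $\{a=x=0\}$ of junctions is submersive
over our point of $\partial$. So the restriction of $\ol S$ to the arc is
still of the form $t^{\ell'}=ax^2$, and is locally irreducible. Hence each
$\ol{V_j}$ contains the whole fiber of $\Sigma$. They all pass through one
junction, and so $k=1$. This proves (3).
\end{proof}

\section{Andreotti--Mayer divisors on the level covers}

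\subsection*{The Poincar\'e bundle of rank one}
We can now complete Theorem \ref{Tpoincare}. We let $B$ vary over the
part of $\cA_h(\ell)$ where $D_0$ and $D_1$ are smooth, and write
$\Delta=\Delta_{\{0,1\}}$ and $n=n_{01}$.

\begin{cor}\label{Cpairs}
Let $h\ge2$ and $(h,d_B)\ne(2,1)$, and let $c_0,c_1$ be as in Proposition
\ref{Ppairs}. Then $\Delta$ is a prime divisor, unless $c_0=c_1$ and the
type is symmetric. In that case $\Delta=\Delta^++2\Delta^\circ$ with
distinct primes, where $\Delta^+$ is the locus $b_1-b_0\in 2_B(D_0)$, and
\[
 \Delta^+\cdot C=4^{h-1}n,\qquad
 \Delta^\circ\cdot C=\Big(\frac{(h+2)!\,d_B}{12}-2^{2h-3}\Big)n .
\]
\end{cor}
\begin{proof}
The divisor $\Delta$ is the pushforward of $T$ under $z_1-z_0$. The
diagonal is contracted. The antidiagonal maps birationally onto
$2_B(D_0)$, by Lemma \ref{Lbasic}(3), and this image has class $4^{h-1}L$.
As $4^{h-1}<(h+2)!\,d_B/6$, the variety $T^\circ$ is not contracted. It
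remains to count the pairs in $T$ over a general point of its image.
They all have the same Gauss image $\zeta$, the conormal direction.

Take $\tau_0$ and $w$ as in the proof of Proposition \ref{Ppairs}, and take
$\zeta$ general. For $\tau$ near $\tau_0$, the Gauss fiber of $D_0$ has two
points $z_\pm$ near $w$. They are exchanged by a loop around $\{\eps=0\}$,
and all other points of the two Gauss fibers are single-valued. Let
$z'\in D_1$ be a single-valued point, so that $(z_+,z')\in T^\circ$.
Suppose that $z_1-z_0=z'-z_+$ identically for some pair in $T$. Going
around the loop and subtracting leaves two possibilities. Either
$(z_0,z_1)=(z_+,z')$, or $c_0=c_1$, $z_1=z_-$ and $z_0$ is single-valued.
In the second case, letting $\tau\to\tau_0$ shows that $D_0$ is symmetric
about $w$. The type is then symmetric, by Lemma \ref{Lbasic}(3), and the
second pair does occur: it is $(-z',-z_+)\in T^\circ$.
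\end{proof}

For $d_B=1$ the splitting of $\Delta$ into these two parts goes back to \cite{Mu}.

\subsection*{A single universal theta divisor}
A fixed vector $c$ gives one universal theta divisor over
$\cA=\cA_g(\ell)$. We write $R_c$, $N_c$, $\theta_{p,c}$ for the
restrictions of our divisors to $\cA\times\{c\}$. Let $C\subset\partial$ be
a test curve in a general fiber $\ti B$, and let $n$ be the degree on $C$
of the polarization of $B$.

\begin{thm}\label{Tlevel}
Let $g\ge3$ and $d\ge2$, and let $c$ be general. Then $R_c=N_c$ if
$d_g\ge3$, and $R_c=\sum_p\theta_{p,c}+2N_c$ if $d_g=2$. These divisors
are distinct and prime. The Hodge coefficient of $N_c$ and the degree
of its closure on $C$ are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
 \text{type}&\text{Hodge coefficient}&\ol{N_c}\cdot C\\ \hline
 d_g\ge3&\frac12(g+3)\,g!\,d&\frac16(g+1)!\,dn\\
 d_1=d_g=2&\frac14(g+3)\,g!\,d-2^{g-3}(2^g+d)&\frac1{12}(g+1)!\,dn\\
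 d_1=1,\ d_g=2&\frac14(g+3)\,g!\,d-2^{g-3}(2^g+d)&
   \big(\frac1{12}(g+1)!\,d-2^{2g-5}\big)n
\end{array}
\]
\end{thm}
\begin{proof}
For general $c$, the description of the singular points in Theorem
\ref{Tmain}(1) holds at the general point of each component of $R_c$. By
Lemma \ref{Lbasic}(1), the divisors $N_c$ and $\theta_{p,c}$ are thus
reduced and have no common components. It suffices to prove
irreducibility for very general $c$.

The closure of $S^\circ$ contains the edge locus $\ti T^\circ$ of the pair
$(f_0,f_1)$. For $d_1=1$ this is the definition of $S^\circ$. For $d_1\ge2$,
the sections $f_0,f_1$ are independent, and the linear system on $B$ is
generically an immersion. So $(z_0,z_1)$ is a general pair of points of
$B$. The component of $S$ through $\ti T^\circ$ therefore dominates $\cA$
and is not null, and by Step 1 above it is $S^\circ$.

Since $S^\circ$ is irreducible, the components of its general fiber
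$S_c^\circ$ are permuted transitively as $c$ varies. Hence each of them
contains in its closure the fiber $\ti T_c^\circ$, which is irreducible by
Proposition \ref{Ppairs}. But $\ol S_c$ is smooth at a general point of
$\ti T_c^\circ$. So $S_c^\circ$ and $N_c$ are irreducible.

For $\theta_{p,c}$ it is enough, by Lemma \ref{Lbasic}(4), to treat one $p$
in all levels. If $d_1=2$, apply Bertini's theorem to the generically
finite map given by the second order theta constants. If $d_1=1$, take the
section $x=1$, $w=-b/2$. On the boundary its equation is $2f_0(b/2)=0$,
which is reduced and irreducible because $h\ge2$. Every component of
$\theta_{p,c}$ meets the boundary, by Lemma \ref{Lmeets}, so there is only one.

All $R_c$ are linearly equivalent. For $c=(1,\dots,1)$ the function $f_c$
is Riemann's theta function, and $R_c$ is $d$ times the classical
Andreotti--Mayer cycle. The latter has Hodge coefficient $(g+3)g!/2$
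\cite{Mu}. Each $\theta_{p,c}$ is the divisor of a form of weight $1/2$.
This gives the middle column.

The boundary consists of $d_1$ Poincar\'e bundles, each with $d_B=d/d_1$,
and $\ol S_c$ does not dominate $\partial$. So Proposition \ref{Ptop} gives
$\ol{R_c}\cdot C=(g+1)!\,dn/6$. If $d_1=2$, the even sections specialize to
the double locus $x=y=0$, and the $\theta_{p,c}$ miss $C$. If $d_1=1$,
they account for $\Delta^+$ by Step 3, and this has degree $2^{2g-4}n$.
\end{proof}

\begin{exm}
Take the type $(m,\dots,m)$ and $g\ge3$. Then $d=m^g$ and $n=mn_0$, where
$n_0=C\cdot\Theta_B$, and the total degree is the number
$m^{g+1}n_0(g+1)!/6$ of \cite{GL}. For a general $m$-theta divisor it is
the degree of one prime divisor if $m\ge3$, and twice such a degree if
$m=2$. The particular $m$-theta divisor used in \cite{GL} is pulled back
from a principally polarized quotient. Its ramification divisor is the
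nonreduced cycle $m^g(\tnull+2N_0')$ of that quotient.
\end{exm}

\begin{exm}
On a general abelian variety of type $(1,\dots,1,3)$, of any dimension
$g$, the singular members of the net $|L|$ form an irreducible plane curve
of degree $3(g+1)!$. On a general threefold of type $(1,1,2)$, the pencil
$|L|$ has $40$ members with one node, $4$ members with two nodes, and no
other singular members.
\end{exm}

\begin{rmr}
The first example shows that Theorem \ref{Tlevel} needs some hypothesis
on $c$. We have not classified the special vectors $c$ for which it
fails. In particular we do not know whether the conclusion of Lemma
\ref{Lbasic}(3) is a sufficient hypothesis.
\end{rmr}

\end{document}
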